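\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of hard-sphere ill-posedness]{A Short Proof of $H_x^s$ Ill-posedness for the Hard-sphere Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the strong-weak ill-posedness theorem of Chen, Guo, Shen, and Zhang for the hard-sphere Boltzmann equation in Gaussian-weighted $L_v^2H_x^s$, $0\le s<1$. One of the two solutions is an explicit Maxwellian. The other comes from a contraction under a pointwise majorant, so there are no error terms to estimate. The solutions are nonnegative and global, and the same argument covers the endpoint $s=1$.
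\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the Cauchy problem for a gas of hard spheres,
\begin{equation}\label{eq:B}
(\partial_t+v\cdot\nabla_x)f=Q(f,f),\qquad f(0)=f_0,
\end{equation}
on $[0,\infty)\times\R^3_x\times\R^3_v$. Here $Q=Q^+-Q^-$, with
\begin{align*}
Q^+(f,g)&=\int_{\R^3}\int_{\mathbb S^2}f(v^*)g(u^*)\,|(u-v)\cdot\omega|\,d\omega\,du,\\
Q^-(f,g)&=fA[g],\qquad A[g]=2\pi\int_{\R^3}|u-v|\,g(u)\,du,
\end{align*}
and $v^*=v-((v-u)\cdot\omega)\omega$, $u^*=u+((v-u)\cdot\omega)\omega$. In the loss term we have used $\int_{\mathbb S^2}|z\cdot\omega|\,d\omega=2\pi|z|$.

Global solutions of \eqref{eq:B} were constructed near vacuum by Illner and Shinbrot \cite{IS}, and in the renormalized sense for large data by DiPerna and Lions \cite{DL}. In the Sobolev scale $H_x^s$, T.~Chen, Denlinger, and Pavlovi\'c \cite{CDP} obtained local well-posedness for $s>1$. Uniform continuity of the solution map fails for $s<1$. This was discovered by X.~Chen and Holmer \cite{CH} for the constant kernel, and was extended to soft potentials in \cite{CSZ1} and to hard spheres by X.~Chen, Guo, Shen, and Zhang \cite{CGSZ}.

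The proof in \cite{CGSZ} builds an approximate solution from tubes indexed by a lattice on the sphere. It bounds eight error terms in four norms, and then controls a correction over a growing number of time steps. The near-equilibrium version \cite{CSZ2} follows the same scheme, and we know of no other proof. Our aim is to prove the theorem without these steps.

\begin{theorem}\label{thm:main}
Let $s\in[0,1]$. For every sufficiently large $M$ there are a time $T_*^M\in(0,1/M]$ and two nonnegative global solutions $f^M,g^M$ of \eqref{eq:B} such that
\begin{gather}
\n{e^{\lra v^2}f^M(0)}_{L_v^2H_x^s}\sim\n{e^{\lra v^2}g^M(0)}_{L_v^2H_x^s}\sim1,\label{eq:size}\\
\n{e^{\lra v^2}(f^M(0)-g^M(0))}_{L_v^2H_x^s}\le\frac1M\le\frac1{\ln M},\label{eq:close}\\
\n{f^M(T_*^M)-g^M(T_*^M)}_{L_v^2H_x^s}\sim1.\label{eq:far}
\end{gather}
The implicit constants do not depend on $M$. In particular, the solution does not depend uniformly continuously on the data.
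\end{theorem}

The solutions are classical: they are $C^1$ in $(t,x)$ and satisfy \eqref{eq:B} at every point. Their products with $e^{\lra v^2}$ belong to $L_t^\infty L_v^2H_x^1$.

\begin{remark}
For $s<1$, Theorem \ref{thm:main} contains \cite[Theorem 1.1]{CGSZ}. The case $s=1$ lies between the ranges of \cite{CGSZ} and \cite{CDP}, and appears to be new. In both theorems $M$ only labels the family, so the rate $1/M$ is not a real improvement.
\end{remark}

\begin{remark}
The proof in \cite{CGSZ} also shows that the norm of one solution drops from order one to $o(1)$. That property is not part of their theorem, and we do not reprove it. Damping by a fixed factor is enough for \eqref{eq:far}, and it is within reach of a small-data argument.
\end{remark}

\subsection{Outline of the Proof}
The mechanism is that of \cite{CH,CGSZ}. A concentrated packet of slow particles is depleted, through the loss term, by a thin family of particles whose paths pass close to the origin. We realize it as follows.

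\smallskip
\noindent(1) \textbf{Two explicit profiles.}
The packet $g$ is a travelling Maxwellian, hence an exact solution (see \cite{BGGL} for such solutions and their perturbations). The thin family $b$ is a Gaussian cut off to small angular momentum $x\times v$, which replaces the sum over tubes. It is small in $L^2_vH^1_x$ by the classical fact that a point in the plane has zero capacity.

\smallskip
\noindent(2) \textbf{One majorant.}
We solve \eqref{eq:B} with datum $g(0)+b(0)$ by the method of Illner and Shinbrot \cite{IS}. The packet is too tall for their Maxwellian majorant, so we multiply the majorant by a regularization of $|v|^{-7/4}$. Since $7/4>3/2$, a sufficiently narrow bump of given $L_v^2$ norm fits under it. Since $7/4<2$, its gain term stays bounded. The latter is proved by angular averaging, a standard device in Povzner-type inequalities \cite{Bob}; see also \cite{AL}. A much more general existence theory that is uniform in velocity concentration is due to Qi \cite{Qi}, but we do not need it.

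\smallskip
\noindent(3) \textbf{Pointwise separation.}
By time $1/M$ the packet has lost a fixed fraction of its height, and the bounded gain term cannot restore it. Sobolev embedding turns this into a lower bound in $L_v^2H_x^s$. The intermediate value theorem then gives the two-sided bound \eqref{eq:far}, so no derivative of the solution has to be estimated uniformly.

\section{Damping Property of the Explicit Profiles}

\noindent\textbf{Parameters.}
Fix $s\in[0,1]$. The number $\ve\in(0,1)$ is an absolute constant, specified in \eqref{eq:eps}. The free parameters are
\[
M\ge1,\qquad 0<\kappa\le1,\qquad 0<\rho\le\frac1{2M},
\]
and they will be chosen in this order. Constants in $\lesssim$ and $\sim$ depend on none of them. We put
\[
T=\frac1M,\qquad r=\rho^8,\qquad H=\rho^{s-\frac32}r^{-\frac32}.
\]
Take a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Define
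\begin{align*}
\mu(t,x,v)&=\exp\big(-M^2|x-tv|^2-2|v|^2\big),\\
g(t,x,v)&=H\exp\big(-\rho^{-2}|x-tv|^2-r^{-2}|v|^2\big),\\
b(t,x,v)&=\ve M\,\mu(t,x,v)^2\,\chi(|x\times v|^\kappa).
\end{align*}
As $x\times v=(x-tv)\times v$, all three are smooth functions of $(x-tv,v)$. They therefore solve the free transport equation.

\begin{lemma}[The packet]\label{lem:g}
The function $g$ solves \eqref{eq:B}, and $\n{e^{\lra v^2}g(0)}_{L_v^2H_x^s}\sim1$.
\end{lemma}

\begin{proof}
For fixed $(t,x)$, both $\ln g$ and $\ln\mu$ are linear combinations of $1$, $v_1$, $v_2$, $v_3$, $|v|^2$. Collisions conserve momentum and energy, so
\begin{equation}\label{eq:inv}
g(v^*)g(u^*)=g(v)g(u),\qquad \mu(v^*)\mu(u^*)=\mu(v)\mu(u).
\end{equation}
Hence $Q(g,g)=0$. Since $\rho,r\le\frac12$, scaling gives
\[
\n{e^{-|x|^2/\rho^2}}_{H_x^s}\sim\rho^{\frac32-s},\qquad
\n{e^{\lra v^2-|v|^2/r^2}}_{L_v^2}\sim r^{\frac32}.
\]
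The product of the right sides is $1/H$.
\end{proof}

We write
\[
DF(t,x,v)=\int_0^tF(\tau,x-(t-\tau)v,v)\,d\tau
\]
for integration along characteristics. The next lemma says that $b$ is small in norm, although the damping $DA[b]$ which it exerts on the packet is not.

\begin{lemma}[The perturbation]\label{lem:b}
We have
\begin{equation}\label{eq:bsmall}
\n{e^{\lra v^2}b(0)}_{L_v^2H_x^1}\le C_M\sqrt\kappa.
\end{equation}
Moreover, there is $\rho_0=\rho_0(M,\kappa)>0$ such that
\begin{equation}\label{eq:bdamp}
DA[b](T,x+Tv,v)\ge\ve\qquad\text{for }|x|,|v|\le\rho_0.
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi(y)=\chi(|y|^\kappa)$ on $\R^2$ is smooth and supported in the unit disc. By Poincar\'e's inequality,
\[
\n{\phi}_{L^2}^2\lesssim\n{\nabla\phi}_{L^2}^2\lesssim\kappa^2\int_0^1R^{2\kappa-1}\,dR=\frac\kappa2.
\]
For $v\ne0$, use orthogonal coordinates $x=(y,z)\in\R^2\times\R$ with the $z$-axis along $v$. Then
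\[
b(0,x,v)=\ve Me^{-4|v|^2}e^{-2M^2|x|^2}\phi(|v|y).
\]
The factor $e^{-2M^2|x|^2}$ and its gradient are bounded by $C_Me^{-z^2}$. Scaling in $y$ therefore gives
\[
\n{b(0,\cdot,v)}_{H_x^1}\le C_M\sqrt\kappa\,(1+|v|^{-1})e^{-4|v|^2}.
\]
This proves \eqref{eq:bsmall}, because $|v|^{-1}\in L^2_{\rm loc}(\R^3)$.

The left side of \eqref{eq:bdamp} equals $\int_0^TA[b](\tau,x+\tau v,v)\,d\tau$. It is continuous in $(x,v)$ and does not involve $\rho$. At $x=0$ the cutoff in $b$ equals $1$, so $b(\tau,0,u)\ge\ve Me^{-6|u|^2}$ for $0\le\tau\le T$. The value at $(x,v)=(0,0)$ is thus at least
\[
2\pi\ve\int_{\R^3}|u|e^{-6|u|^2}\,du=\frac{\pi^2}9\,\ve>\ve,
\]
and \eqref{eq:bdamp} follows by continuity.
\end{proof}

\section{Space-time Collision Estimates for the Majorant}

Our majorant is
\[
m(t,x,v)=M\,[v]^{-7/4}\mu(t,x,v),\qquad [v]=(r^2+|v|^2)^{1/2}.
\]
It is constant along characteristics. Its maximum $Mr^{-7/4}$ is large, but the following bounds do not depend on $r$.

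\begin{lemma}\label{lem:m}
There is an absolute constant $K\ge1$ such that, at every point,
\begin{gather}
DA[m]\le K,\label{eq:m1}\\
DQ^+(m,m)+DQ^-(m,m)\le Km,\label{eq:m2}\\
Q^+(m,m)\le KM^2.\label{eq:m3}
\end{gather}
\end{lemma}

\begin{proof}
As in \cite{IS}, the time integral absorbs the relative speed. Indeed,
\[
\int_{\R}M|w|\,e^{-M^2|x+\tau w|^2}\,d\tau\le\sqrt\pi\qquad\text{for all }x,w\in\R^3.
\]
Taking $w=v-u$, we find
\[
DA[m](t,x+tv,v)\le2\pi^{3/2}\int_{\R^3}|u|^{-7/4}e^{-2|u|^2}\,du<\infty,
\]
which is \eqref{eq:m1}.

For the gain term we use the standard parametrization, recalled in Appendix \ref{app},
\begin{equation}\label{eq:sigma}
v^*=\frac{u+v}2+\frac{|u-v|}2\,\sigma,\qquad u^*=\frac{u+v}2-\frac{|u-v|}2\,\sigma,\qquad\sigma\in\mathbb S^2.
\end{equation}
It turns $|(u-v)\cdot\omega|\,d\omega$ into $\frac12|u-v|\,d\sigma$. Set
\[
E=\tfrac12([u]^2+[v]^2),\qquad a=\tfrac12|u-v||u+v|\le\tfrac12(|u|^2+|v|^2)\le E.
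\]
Let $\theta$ be the angle between $\sigma$ and $u+v$ (or any fixed axis, if $u+v=0$). Then
\[
[v^*]^2[u^*]^2=(E+a\cos\theta)(E-a\cos\theta)\ge E^2\sin^2\theta.
\]
Since $\int_{\mathbb S^2}(\sin\theta)^{-7/4}\,d\sigma=2\pi\int_0^\pi(\sin\theta)^{-3/4}\,d\theta<\infty$, this and \eqref{eq:inv} give
\begin{equation}\label{eq:gain}
Q^+(m,m)\lesssim M^2\mu(v)\int_{\R^3}|u-v|\,E^{-7/4}\mu(u)\,du.
\end{equation}

We use \eqref{eq:gain} twice. First, $E\ge[u][v]$ gives $Q^+(m,m)\lesssim mA[m]=Q^-(m,m)$. As $D(mA[m])=m\,DA[m]$, estimate \eqref{eq:m2} follows from \eqref{eq:m1} after enlarging $K$. Second, $|u-v|\le2E^{1/2}$ and $E\ge\frac12|u|^2$ give
\[
Q^+(m,m)\lesssim M^2\int_{\R^3}|u|^{-5/2}e^{-2|u|^2}\,du\lesssim M^2,
\]
which is \eqref{eq:m3}.
\end{proof}

\section{The Exact Solution via a Contraction}

From now on,
\begin{equation}\label{eq:eps}
\ve=\frac1{32K^2}.
\end{equation}

\begin{proposition}\label{prop:f}
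Let $h$ be a smooth solution of the free transport equation with
\begin{equation}\label{eq:h}
0\le h\le2\ve m,\qquad \sup\frac{|\nabla_xh|}m<\infty.
\end{equation}
Then \eqref{eq:B} has a global solution $f\ge0$ with $f(0)=h(0)$. The functions $f/m$ and $\nabla_xf/m$ are continuous and bounded, and
\begin{equation}\label{eq:upper}
f\le h\exp\Big(\frac\ve2-DA[h]\Big)+M^2t.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{1. Existence.}
For $\delta>0$, let $X_\delta$ be the Banach space of functions on $[0,\infty)\times\R^6$ for which $f$ and $\nabla_xf$ are continuous and
\[
\n f_\delta=\sup\frac{|f|+\delta|\nabla_xf|}m<\infty.
\]
Define $X_0$ in the same way, with no condition on $\nabla_xf$. Since $m\le Mr^{-7/4}e^{-2|v|^2}$, dominated convergence shows that the collision integrals of such functions are continuous and, if $\delta>0$, continuously differentiable in $x$. The Leibniz rule and \eqref{eq:m2} give
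\[
\n{DQ(f_1,f_2)}_\delta\le K\n{f_1}_\delta\n{f_2}_\delta\qquad\text{for every }\delta\ge0.
\]
By \eqref{eq:h} we can fix $\delta>0$ so small that $\n h_\delta\le3\ve$. Because $16K\ve\le1$, the map
\[
\Phi(f)=h+DQ(f,f)
\]
sends the closed ball of radius $4\ve$ into itself, with Lipschitz constant at most $8K\ve\le\frac12$. This holds both in $X_\delta$ and in $X_0$. The fixed point $f\in X_\delta$ solves \eqref{eq:B}, is the only fixed point in the ball of $X_0$, and satisfies
\begin{equation}\label{eq:fh}
|f|\le4\ve m,\qquad |f-h|\le16K\ve^2m.
\end{equation}

\textbf{2. Nonnegativity.}
By the same bounds, $p\mapsto h+D\big(Q^+(|p|,|p|)-pA[p]\big)$ is a contraction of the ball of radius $4\ve$ in $X_0$. Let $p$ be its fixed point and put $\Lambda=DA[p]$. Using $e^\Lambda$ as an integrating factor along characteristics, we get
\begin{equation}\label{eq:exp}
p=e^{-\Lambda}h+e^{-\Lambda}D\big(e^\Lambda Q^+(|p|,|p|)\big)\ge0.
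\end{equation}
Thus $\Phi(p)=p$, and so $f=p\ge0$.

\textbf{3. The upper bound.}
As $f\ge0$, the function $\Lambda=DA[f]$ is nondecreasing along characteristics. Hence \eqref{eq:exp} gives $f\le e^{-\Lambda}h+DQ^+(f,f)$. By \eqref{eq:fh}, \eqref{eq:m1} and \eqref{eq:m3},
\[
\Lambda\ge DA[h]-16K^2\ve^2=DA[h]-\frac\ve2,\qquad
Q^+(f,f)\le16K\ve^2M^2\le M^2.
\]
This proves \eqref{eq:upper}.
\end{proof}

\section{Proof of Ill-posedness}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Given $M$, fix $\kappa$ so that the right side of \eqref{eq:bsmall} is at most $1/M$. Below, $\rho\le\rho_0(M,\kappa)$ is taken sufficiently small in terms of $M$ and $\kappa$.

\textbf{1. The two solutions.}
We check \eqref{eq:h} for $h=g+b$. First,
\[
\frac bm\le\ve[v]^{7/4}\mu\le\ve(1+|v|^2)e^{-2|v|^2}\le\ve.
\]
Next, $M^2\le\frac12\rho^{-2}$ and $2\le\frac12r^{-2}$, so
\[
\frac gm\le H[v]^{7/4}\exp\Big(-\frac{|x-tv|^2}{2\rho^2}-\frac{|v|^2}{2r^2}\Big)\lesssim Hr^{7/4}=\rho^{s+\frac12}.
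\]
Thus $g\le\ve m$ for small $\rho$. Finally,
\[
|\nabla_xg|=2\rho^{-2}|x-tv|\,g,\qquad |\nabla_xb|\le C_{M,\kappa}(|x-tv|+|v|)\,\mu^2.
\]
After division by $m$, a Gaussian in $(x-tv,v)$ remains in both expressions. Hence $|\nabla_xh|/m$ is bounded.

Let $f^M=f$ be the solution given by Proposition \ref{prop:f}, and let $g^M=g$. Then $f(0)-g(0)=b(0)$, so \eqref{eq:close} holds by the choice of $\kappa$. Together with Lemma \ref{lem:g}, it gives \eqref{eq:size} for large $M$.

\textbf{2. Separation at time $T$.}
Consider the points $(T,x+Tv,v)$ with $|x|\le\rho$ and $|v|\le r$. At these points $g\ge e^{-2}H$ and $b\le M$, while $DA[h]\ge DA[b]\ge\ve$ by \eqref{eq:bdamp}. So \eqref{eq:upper} gives $f\le e^{-\ve/2}g+2M$. Since $H\to\infty$ as $\rho\to0$, for small $\rho$ we obtain
\[
g-f\ge e^{-2}(1-e^{-\ve/2})H-2M\ge\tfrac12e^{-2}(1-e^{-\ve/2})H
\]
at these points. Put $d(t)=\n{f(t)-g(t)}_{L_v^2H_x^s}$. The Sobolev embedding $H^s(\R^3)\subset L^q(\R^3)$, with $\frac3q=\frac32-s$, yields
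\[
d(T)\gtrsim\n{f(T)-g(T)}_{L_v^2L_x^q}\gtrsim H\rho^{\frac32-s}r^{\frac32}=1.
\]
That is, $d(T)\ge c_0$ for some $c_0>0$ independent of $M$, $\kappa$ and $\rho$.

\textbf{3. The choice of $T_*^M$.}
Translations in $x$ preserve the $H_x^s$ norm, so
\[
d(t)=\n{f(t,x+tv,v)-g(0,x,v)}_{L_v^2H_x^s}.
\]
The function $f(t,x+tv,v)$ and its $x$-gradient are continuous in $t$, and are bounded by a multiple of $m(0,x,v)\in L^2(\R^6)$. By dominated convergence, $t\mapsto f(t,x+tv,v)$ is continuous with values in $L_v^2H_x^1$. Hence $d$ is continuous.

For $M>1/c_0$ we have $d(0)\le1/M<c_0\le d(T)$. There is therefore a time $T_*^M\in(0,1/M]$ with $d(T_*^M)=c_0$, which is \eqref{eq:far}.
\end{proof}

\appendix
\section{The Collision Parametrization}\label{app}

For completeness we verify \eqref{eq:sigma}. Let $u\ne v$ and $e=(v-u)/|v-u|$. The definitions of $v^*$ and $u^*$ give \eqref{eq:sigma} with $\sigma=e-2(e\cdot\omega)\omega$. If $\omega$ has polar angle $\alpha\in(0,\frac\pi2)$ and azimuth $\varphi$ about $e$, then $\sigma$ has polar angle $\pi-2\alpha$ and azimuth $\varphi+\pi$. Thus this hemisphere covers $\mathbb S^2$ once, up to null sets, and
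\[
d\sigma=2\sin2\alpha\,d\alpha\,d\varphi=4|e\cdot\omega|\,d\omega.
\]
Since $\omega$ and $-\omega$ give the same $\sigma$, every measurable $F\ge0$ satisfies
\[
\int_{\mathbb S^2}F(v^*,u^*)\,|(u-v)\cdot\omega|\,d\omega=\frac{|u-v|}2\int_{\mathbb S^2}F(v^*,u^*)\,d\sigma.
\]

\end{document}
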